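\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\occ}{\mathtt{occ}}
\newcommand{\first}{\mathtt{first}}
\newcommand{\src}{\mathtt{src}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\off}{\mathtt{off}}
\newcommand{\Copy}{\mathtt{Copy}}
\newcommand{\Ends}{\mathtt{Ends}}
\newcommand{\Near}{\mathtt{Near}}
\newcommand{\pub}{\mathtt{pub}}
\newcommand{\score}{\mathtt{score}}
\newcommand{\est}{\mathtt{est}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\he}{\hat e}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Real-Time String Indexing for Packed Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucherov and Nekrich recently showed that a growing text over an integer alphabet can be indexed in $O(1)$ worst-case time per letter w.h.p., with query time $O(|P|+\occ)$. We keep their update time and linear space, and reduce the query time for a pattern $P$ packed into machine words to
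$O(|P|/\log_\sigma n+\log\log\log\log_\sigma n+\log^*\sigma+\occ)$.
Here $n$ is the length of the text and $\sigma$ is the size of the alphabet.

We also prove that the bound $O(1+|P|/\log_\sigma n+\occ)$ of static indexes cannot be achieved in real time. For a range of large alphabets, every linear-space real-time index needs $\Omega(\log\log\log\log_\sigma n)$ cell probes on patterns that occupy $O(1)$ words.
\end{abstract}

\section{Introduction}
An index for a text $T$ lists the $\occ$ occurrences of a query pattern $P$. It works in \emph{real time} if the letters of $T$ arrive one by one, each is processed in constant worst-case time, and a query may be asked after any letter. A query time of $O(|P|+\occ)$ is optimal when the pattern has to be read letter by letter. However, a machine word holds $\Omega(\log_\sigma n)$ letters, and static indexes process that many letters of the pattern in one step. In this paper we study how much of this speed-up is possible in real time.

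\paragraph{Previous Work.}
For constant alphabets, real-time indexes were given by Kosaraju~\cite{Kos94} and by Amir and Nor~\cite{AN08} for existence queries, and by Kucherov and Nekrich~\cite{KN17} for reporting queries. Algorithms that update a complete suffix tree after every letter~\cite{BI13,Kop12} have a doubly logarithmic bound per letter. The closest result to ours is the recent theorem of Kucherov and Nekrich~\cite{KN26} for arbitrary integer alphabets: $O(n)$ words of space, $O(1)$ worst-case time per letter w.h.p., and query time $O(|P|+\occ)$. Randomization cannot be removed from that theorem. An index contains a dictionary of the letters seen so far, and no deterministic linear-space dictionary has constant-time operations~\cite{YZ26,HKKL26}.

For a static text and a packed pattern, linear space suffices for query time $O(1+|P|/\log_\sigma n+\occ)$~\cite{NN17}; the main tool is weak prefix search~\cite{BBPV10}. Dynamic packed tries~\cite{TISA17,TKK19} have an additive term that is at least logarithmic in the number of letters per word, both in searches and in insertions, so they do not work in real time.

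\paragraph{Our Results.}
Throughout the paper, $\log_\sigma n$ and iterated logarithms are replaced by $1$ when they are smaller than $1$.

\begin{theorem}\label{thm:upper}
Suppose that the letters of a text $T$ over $\{0,\ldots,\sigma-1\}$ arrive online, that a letter fits into a word, and that $n$ letters have arrived so far. For every constant $c>0$, there is a word-RAM index of $O(n)$ words that handles each letter in $O(1)$ worst-case time with probability at least $1-n^{-c}$. After any letter, it reports all occurrences of a packed pattern $P$ in worst-case time
\[
O\left(\frac{|P|}{\log_\sigma n}+\min\bigl\{|P|,\ \log\log\log\log_\sigma n+\log^*\sigma\bigr\}+\occ\right).
\]
The leftmost occurrence, if there is one, is found in the same time without the term $\occ$. The answers are always correct.
\end{theorem}

This bound is always $O(|P|+\occ)$, so Theorem~\ref{thm:upper} implies the theorem of~\cite{KN26}, which our proof does not use. For a constant alphabet, a pattern of $\log n$ letters is now located in $O(\log\log\log\log n)$ time instead of $O(\log n)$.

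It is natural to expect that the middle term can be removed. Our second theorem shows that it cannot.

\begin{theorem}\label{thm:lower}
Let $c\ge1$ be a constant, let $\sigma\le n$, and let $\log_\sigma n\le(\log\log n)^{1/6}$. Consider a randomized cell-probe structure with at most $cn$ cells of at most $c\log n$ bits. It receives a text of length $n$ online and then decides, with $t$ probes, whether a pattern of at most $32\log_\sigma n$ letters occurs. Suppose that for every text and pattern, with probability at least $0.99$, the answer is correct and each of the last $n/2$ letters is processed with at most $c$ probes. Then $t=\Omega(\log\log\log\log_\sigma n)$.
\end{theorem}

The two theorems match for all alphabets in Theorem~\ref{thm:lower} with $\log\log\log\log_\sigma n\ge\log^*n$. We do not know whether the additive term is necessary for smaller alphabets, such as the binary one, or whether the term $\log^*\sigma$ is ever necessary.

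\section{Extended Overview}\label{sec:overview}
\paragraph{Preliminaries.}
Positions start at $0$, and $T[i..j)=T[i]\cdots T[j-1]$. We write $\first(X)$ for the start of the leftmost occurrence of $X$ in $T$; for the empty string it is $0$. An occurrence $T[i..j)$ is \emph{fresh} if it is nonempty and $\first(T[i..j))=i$. An occurrence that contains a fresh one is fresh.

Let $e(i)$ be the largest $j\ge i$ such that $T[i..j)$ is not fresh, and let $\ell(i)=e(i)-i$. We use these values only after the letters that determine them have arrived. The function $e$ is nondecreasing. If $\ell(i)>0$, the \emph{source} of $i$ is $\src(i)=\first(T[i..e(i)))$. It satisfies $\ell(\src(i))<\ell(i)$.

We describe an index for at most $N$ letters that needs $O(N)$ preprocessing time. This is sufficient: for every power of two $N$, such an index is prepared and brought up to date while $n$ grows from $N/4$ to $N/2$, and it answers the queries while $N/2<n\le N$.

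Let $\alpha$ be the largest power of two with $\alpha\lceil\log\sigma\rceil\le\frac1{20}\log N$. The text is stored in packed form. Any polynomial-time function of at most $10\alpha$ letters can be tabulated in $o(N)$ time. If no such power of two exists, we set $\alpha=1$ and need no tables.

\paragraph{Auxiliary Data Structures.}
We use four known results.
\begin{enumerate}
\item[(A)] There is a linear-space dictionary for $O(N)$ keys of $O(1)$ words, with $O(1)$ worst-case lookup time and $O(1)$ insertion time with probability $1-N^{-c'}$, for any constant $c'$~\cite{DM90,DMPP06}. This is our only use of randomness. We count a dictionary operation as one step; the probability in Theorem~\ref{thm:upper} then follows from a union bound.
\item[(B)] A tree can be maintained in linear space under the addition of leaves, so that additions and level-ancestor queries take $O(1)$ worst-case time~\cite{AH00}.
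\item[(C)] A packed pattern of length $m$ can be found in a packed text of length $m'$ in $O(1+(m+m')/\alpha)$ time plus $O(1)$ time per reported occurrence, provided that string matching and maximal-suffix computation on $O(\alpha)$ letters take $O(1)$ time~\cite{BBB14}. We tabulate these two operations.
\item[(D)] Given a graph of maximum degree $\Delta$ with a proper $\chi$-coloring, a deterministic distributed algorithm finds a maximal independent set in $O(\Delta^2+\log^*\chi)$ rounds of communication between neighbors. It reduces the number of colors to $O(\Delta^2)$~\cite{Lin92} and then processes the color classes in turn.
\end{enumerate}

\paragraph{Delayed Suffix Tree.}
By (C), a query of length $m$ can scan the last $O(m+\alpha)$ letters of the text by itself. Hence the suffix starting at $i$ may be inserted with a delay of $O(\ell(i)+\alpha)$ letters. Delays that the query pays for were already used in~\cite{Kos94,KN17}. We obtain the required delay for all lengths at once by running Ukkonen's algorithm~\cite{Ukk95} on windows of geometrically growing sizes, with priority given to short windows. A greedy parse in the style of~\cite{ZL77} identifies the windows that can be skipped (Sections~\ref{sec:tree}--\ref{sec:queries}).

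\paragraph{The Last Word of the Pattern.}
The difficult part of a query is to match its last, incomplete word. Suppose that the leftmost occurrence of $P$ stops being fresh when about $\delta$ letters are removed from both ends. Then it is identified by any substring obtained by removing far fewer letters. We round \emph{both} ends of $P$ to sparse sets of positions, chosen by a locally consistent rule as in~\cite{SV96,KK19}. One rounding serves all $\delta$ in a range of the form $[s,s^{1+\Omega(1)}]$, so $O(\log\log\alpha)$ roundings suffice. The right one is found by binary search with markers, as in~\cite{WVTP97} (Section~\ref{sec:last}).

\paragraph{Lower Bound.}
We construct random texts with $k=\Theta(\log\log\log_\sigma n)$ different scales $\delta$ (Section~\ref{sec:hard}). Constant update time forces queries for overlapping substrings to read common cells that few other queries read (Section~\ref{sec:share}). This part uses epochs~\cite{FS89} in the manner of the lower bounds for buffered dictionaries~\cite{VZ13,IP12}. We then show that queries with $t$ probes can behave in this way on only $O(t2^t)$ scales (Section~\ref{sec:potential}). This part builds on the publishing of cells~\cite{PT06} and on cell sampling~\cite{PTW10}.

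\section{Data Structure}\label{sec:tree}
We maintain a set of \emph{inserted} positions. A position $i$ is inserted only after its source, if it has one, and only after $T[0..e(i)+\alpha)$ has arrived. Let $\cT$ be the compacted trie of the suffixes that start at inserted positions. Its leaf edges are open-ended, and its leaves have infinite string depth.

By following sources, we see that a nonempty substring $X$ is spelled in $\cT$ if and only if $\first(X)$ is inserted. Hence the insertion of $i$ attaches a leaf at string depth exactly $\ell(i)$. All strings that end on one edge have the same value of $\first$, which we store with the edge. A node stores its string depth, its parent, and a list of its children. A dictionary gives the child for a given letter. Suffix links are added as described in Section~\ref{sec:append}.

We also represent the paths of $\cT$ by dictionaries, in the spirit of the path decomposition of~\cite{KN26}. Our paths are determined by leftmost occurrences, so they never have to be rebuilt. The \emph{strides} are the numbers $2^{\lfloor j(\log\alpha)/8\rfloor}$ for $0\le j\le8$. For a stride $\beta$ and an inserted position $i$, let $r=\beta\lfloor\ell(i)/\beta\rfloor$ and $\up_\beta(i)=\first(T[i..i+r))$. The dictionary $D_\beta$ maps
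\[
\bigl(\up_\beta(i),\ r,\ T[i+r..i+r+\beta)\bigr)\quad\text{to}\quad i .
\]
The value $\up_\beta(i)$ is $0$ if $r=0$. Otherwise it is $\src(i)$ if $\ell(\src(i))<r$, and $\up_\beta(\src(i))$ if not. Thus an insertion takes $O(1)$ time once the location of $T[i..e(i))$ in $\cT$ is known.

\begin{lemma}\label{lem:extend}
Let $\beta$ be a stride that divides $|X|$, and let $|Z|=\beta$. Given $\first(X)$, $|X|$, and $Z$, a constant-time \emph{extension} either returns $\first(XZ)$ or fails. It does not fail if $XZ$ occurs and $\first(XZ)$ is inserted.
\end{lemma}
\begin{proof}
If $XZ$ occurs at $f=\first(X)$, return $f$. Otherwise look up $(f,|X|,Z)$ in $D_\beta$. An entry with this key is a fresh occurrence of $XZ$. Conversely, if $i=\first(XZ)\ne f$, then $|X|\le\ell(i)<|X|+\beta$, so this is the key of $i$.
\end{proof}

\section{Appending Letters}\label{sec:append}
\paragraph{Phrases.}
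We divide the text online into \emph{phrases}, separated by single positions called \emph{breaks}. Position $0$ is a break. Suppose that the current phrase is $T[q..j)$ when $T[j]$ arrives. We apply Lemma~\ref{lem:extend} with $\beta=1$. If it returns a position smaller than $q$, the phrase grows by one letter. Otherwise $j$ becomes a break and an empty phrase starts at $j+1$. A phrase is never fresh, so every fresh occurrence contains a break.

\paragraph{Jobs.}
Let $\lambda_k=2^k\alpha$. For every level $k\ge0$ and every multiple $a\ge0$ of $\lambda=\lambda_k$, there is a \emph{job} $(k,a)$ with \emph{window} $W=[a,a+2\lambda)$. It is released when the text reaches length $a+3\lambda$. It must finish before the text reaches length $a+4\lambda$, which is its \emph{deadline}. Its goal is to ensure that
\begin{equation}\label{eq:goal}
\first(X)\text{ is inserted for every substring $X$ of $T[0..a+2\lambda)$ with }1\le|X|\le\lambda .
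\end{equation}
A job with $k<5$ is always \emph{active}. A job with $k\ge5$ is active if $[a-\lambda,a+2\lambda)$ contains a break and $W$ contains $\lambda/32$ consecutive positions without a break.

To test this in $O(1)$ time, we record three lengths for every aligned block of $\lambda_k$ positions: those of its longest break-free prefix, suffix, and interval. A job computes the records for the two halves of its window from the records of the previous level, or by a scan if $k=0$. An inactive job does nothing else.

After every letter, we execute a sufficiently large constant number of steps. Each step is taken from the released unfinished job of lowest level; this is rate-monotonic scheduling~\cite{LL73}. The levels with such a job are kept as a bit mask, which is updated and searched with $O(1)$ word operations.

The next three lemmas are proved together by induction on deadlines. In the first two, we assume that all jobs with deadline at most $a+3\lambda$ have reached their goals in time.

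\begin{lemma}\label{lem:repeat}
Let $k\ge5$. If $W$ contains an occurrence of length $\lambda/4$ that is not fresh, then $W$ contains $\lambda/32$ consecutive positions without a break.
\end{lemma}
\begin{proof}
Let $\mu=\lambda_{k-5}$, and suppose that $T[x..x+8\mu)$ also occurs at $x-p$ for some $p\ge1$. By shifting repeatedly by $p$, we see that each of its substrings $X$ has $\first(X)<x$. If $1\le|X|\le\mu$, then the jobs of level $k-5$ ensure that $\first(X)$ is inserted before the text reaches length $x+4\mu$. By Lemma~\ref{lem:extend}, a phrase that starts in $[x+4\mu,x+5\mu]$ has at least $\mu$ letters. If no phrase starts there, then $[x+4\mu,x+5\mu)$ contains no break.
\end{proof}

For $i\in W$, let $\he(i)=\min\{e(i),\,i+\lambda,\,a+2\lambda\}$. This function is nondecreasing.

\begin{lemma}\label{lem:job}
If the job $(k,a)$ is inactive, then \eqref{eq:goal} holds at its release. If it is active, it establishes \eqref{eq:goal} in $O(\lambda)$ steps, and it computes $\he(i)$ and $\first(T[i..\he(i)))$ for all $i\in W$.
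\end{lemma}
\begin{proof}
Strings with $\first(X)<a$ are covered by the job $(k,a-\lambda)$. If $k\ge1$, positions with $\ell(i)<\lambda/2$ and $e(i)<a+2\lambda$ are covered by the job $(k-1,a+\lambda)$. Both jobs have deadline $a+3\lambda$. If some string in \eqref{eq:goal} is not covered by them, then $W$ contains a fresh occurrence and also a non-fresh occurrence of length $\lambda/2$, or else $k=0$. By Lemma~\ref{lem:repeat}, the job is then active.

An active job keeps indices $i\le j$, initially equal to $a$, such that $T[i..j)$ is not fresh. Its invariant is that \eqref{eq:goal} holds for all $X$ with $\first(X)<i$. In particular, $T[i..j)$ is spelled in $\cT$. It also keeps a node $v$ with label $T[i..p)$, where $p<j$ unless $v$ is the root. Until $i=a+2\lambda$, a step executes the first applicable rule.
\begin{enumerate}
\item If $i<j$ and the child of $v$ for the letter $T[p]$ has string depth less than $j-i$, move $v$ to this child.
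\item If $j<\min\{i+\lambda,a+2\lambda\}$ and $T[i..j+1)$ is spelled in $\cT$ with a value of $\first$ smaller than $i$, increment $j$.
\item Record $\he(i)=j$ and $\first(T[i..j))$. If $j<\min\{i+\lambda,a+2\lambda\}$, insert $i$ unless it is already inserted. Increment $i$, set $j=\max\{i,j\}$, and follow the suffix link of $v$ unless $v$ is the root.
\end{enumerate}
When Rule~1 does not apply, the location of $T[i..j)$ is known, so a step takes $O(1)$ time. By the invariant, the second test of Rule~2 succeeds exactly when $T[i..j+1)$ is not fresh. Hence Rule~3 is correct and preserves the invariant. Every step increases one of $i,j,p$ and decreases none, so there are $O(\lambda)$ steps. Jobs that interrupt us only add nodes and leaves, which does not invalidate $i$, $j$, or $v$.

It remains to supply the suffix links. Suppose that the insertion of $i$ creates a node with label $T[i..j)$, and let $X=T[i+1..j)$. For some letter $b\ne T[j]$, the string $Xb$ occurs at $\src(i)+1\le i$, so it is spelled in $\cT$. After the next application of Rule~2 or~3, the string $X\,T[j]$ is spelled as well. At that moment $X$ is a node at the current location, and we set the link.

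Thus, whenever we follow a link, any node that lacks one was either just created below $v$ or created by an interrupted job of a higher level $k'$. By the first paragraph of the proof, such a job creates only nodes of string depth at least $\lambda_{k'}/2\ge\lambda$. The node $v$ has string depth less than $\lambda$, so its link exists.
\end{proof}

Sections~\ref{sec:queries} and~\ref{sec:last} add $O(\lambda)$ further steps to every active job.

\begin{lemma}\label{lem:deadline}
Every job meets its deadline.
\end{lemma}
\begin{proof}
When $(k,a)$ is released, all previously released jobs of level at most $k$ are finished. So it suffices to show that the jobs of level at most $k$ released at lengths in $[a+3\lambda,a+4\lambda)$ take $O(\lambda)$ steps in total. This is clear for inactive jobs and for levels below $5$.

For every other such job $(k',a')$, the interval $[a'-\lambda_{k'},a'+2\lambda_{k'})$ lies in $J=[a-\lambda,a+4\lambda)$. This interval contains a break, and it meets a maximal break-free interval $G$ of $J$ with $|G|\ge\lambda_{k'}/32$. Hence it contains an endpoint of $G$. Charge the job to $G$. Then $G$ is charged by at most six jobs per level, and only on levels with $\lambda_{k'}\le32|G|$. Its total charge is $O(|G|)$, and the intervals $G$ are disjoint.
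\end{proof}

Every letter is therefore processed in $O(1)$ steps. The total work is $O(N)$, and so is the space.

\section{Pattern Matching Queries}\label{sec:queries}
Let $m=|P|\ge1$, and let $k$ be the smallest level with $\lambda=\lambda_k\ge m$. A position $i$ is \emph{old} if $i\le n-4\lambda$. The \emph{job of} $i$ is the job $(k,a)$ with $a\le i<a+\lambda$. It is finished if $i$ is old. Occurrences that are not old are found by (C) in $O(1+m/\alpha+\occ)$ time, so we only consider old ones.

\paragraph{Finding the Leftmost Occurrence.}
Start with the empty prefix of $P$, and repeatedly apply Lemma~\ref{lem:extend} with the largest stride that fits into the rest of $P$. This takes $O(\min\{m,\ m/\alpha+\alpha^{1/8}\})$ time. If $\first(P)$ is old, no extension fails, by \eqref{eq:goal}. Hence, if the search fails or returns a position that is not old, there are no old occurrences.

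\paragraph{Reporting Occurrences.}
Some old occurrences may not be inserted yet. We reach them from earlier occurrences, as Lempel--Ziv indexes do~\cite{KU96}. We store two kinds of lists in a dictionary.
\begin{itemize}
\item An active job $(k',a)$ adds every $i\in[a,a+\lambda_{k'})$ with $\he(i)=i+\lambda_{k'}$ to the list $\Copy(f,k')$, where $f=\first(T[i..\he(i)))$.
\item Whenever a phrase grows to $X=T[q..j)$ with $\lambda_{k'}\le|X|<\lambda_{k'+1}$, we add $j$ to the list $\Ends(\first(X)+|X|,k')$. For every position $j'$, a bit mask records the levels $k'$ for which $\Ends(j',k')$ is nonempty.
\end{itemize}

\begin{lemma}\label{lem:report}
If $\first(P)$ is old and known, all old occurrences can be reported in $O(\occ)$ time.
\end{lemma}
\begin{proof}
Climb from the leaf of $\first(P)$ to its highest ancestor of string depth at least $m$, and visit the leaves below that ancestor. This finds all inserted occurrences. For every occurrence $f$ that we find, we also visit the members of $\Copy(f,k)$ and the positions $j-m$ with $j\in\Ends(f+m,k')$ and $k'\ge k$. Temporary marks ensure that no occurrence is processed twice. Every visited position is an occurrence, and it is reached at most once in each of the three ways. Hence the time is $O(\occ)$.

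We show by induction on $i$ that every old occurrence $i$ is found. If $T[i..i+\lambda)$ is fresh, then $i$ is inserted, by \eqref{eq:goal}. Suppose it is not fresh. If the job $(k,a)$ of $i$ is active, then $i\in\Copy(f,k)$ for an occurrence $f<i$. Otherwise Lemma~\ref{lem:repeat} shows that $[a-\lambda,a+2\lambda)$ contains no break. Then the phrase had at least $\lambda$ letters when it ended at $i+m$. So $i+m\in\Ends(f+m,k')$ for an occurrence $f<i$ and some $k'\ge k$.
\end{proof}

This proves the bound $O(m+\occ)$ in all cases. It proves all of Theorem~\ref{thm:upper} if $\alpha=O(1)$ or $\alpha\le(\log^*\sigma)^8$.

\section{Matching the Last Word of the Pattern}\label{sec:last}
We now assume that $\alpha$ exceeds both $(\log^*\sigma)^8$ and a large constant. We show how to find $\first(P)$, if it is old, in $O(m/\alpha+\log\log\log\alpha+\log^*\sigma)$ time.

\paragraph{Close Occurrences.}
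Fix an active job $(k,a)$. Arguments of $\he$ outside $W$ are replaced by the nearest position of $W$. An occurrence $T[x..y)$ inside $W$ with $1\le y-x\le\lambda$ is \emph{$s$-close} if
\[
\he(x-s)-s\ \le\ y\ \le\ \he(x+s)+s .
\]
An \emph{$s$-trim} of an occurrence is obtained by removing at most $s$ letters from each end. It may be empty.

\begin{lemma}\label{lem:close}
Let $T[i..j)$ be fresh, with $a\le i<j<a+2\lambda$ and $j-i\le\lambda$. If one of its $s$-trims is not fresh, then all its nonempty $s$-trims are $s$-close.
\end{lemma}
\begin{proof}
Let $T[x..y)$ and $T[x'..y')$ be $s$-trims, the second one not fresh. Then $\he(x-s)\le\he(i)<j\le y+s$ and $y\le y'+s\le\he(x')+s\le\he(x+s)+s$.
\end{proof}

\begin{lemma}\label{lem:oracle}
After $O(\lambda)$ steps of preparation, the job can compute $\first(T[x..y))$ in $O(1)$ time for any $2\alpha$-close occurrence.
\end{lemma}
\begin{proof}
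If $y>\he(x)$, the answer is $x$. Otherwise consider the forest on inserted positions in which the parent of $u$ is $\src(u)$. The answer is the nearest ancestor $u$ of $g_x=\first(T[x..\he(x)))$, possibly $g_x$ itself, with $\ell(u)<y-x$.

We maintain (B) on this forest, with a dummy root. Call $\lfloor\ell(u)/\alpha\rfloor$ the \emph{class} of $u$. If the class is positive, $\up_\alpha(u)$ is the nearest ancestor of smaller class. Every $u$ stores an $\alpha$-bit mask of the values of $\ell$ at its ancestors in its own class. The mask is obtained from that of $\src(u)$ when $u$ is inserted.

For every $x\in W$, we tabulate the nearest ancestor of $g_x$ of class at most $r$, for all values $r=\lfloor(y-x)/\alpha\rfloor\ge0$ with $\he(x-2\alpha)-2\alpha\le y\le\he(x)$. In decreasing order of $r$, each entry takes $O(1)$ time using $\up_\alpha$. The number of entries is $\sum_xO(1+(\he(x)-\he(x-2\alpha))/\alpha)=O(\lambda)$.

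Given $x$ and $y$, let $u$ be the tabulated ancestor. If $\ell(u)<y-x$, we return $u$. Otherwise the mask of $u$ gives the number of further ancestors to skip, and we ask one level-ancestor query.
\end{proof}

\paragraph{Anchors.}
Let $d\ge4$. A \emph{run} of a string $Z$ is a maximal substring that has length at least $d^2$ and a period at most $d$. By the periodicity lemma, two runs overlap in fewer than $2d$ letters. A position $p\le|Z|-d^2$ is \emph{periodic} if $Z[p..p+d^2)$ lies in a run. Periodic positions of different runs are more than $d^2/2$ apart.

Join two nonperiodic positions by an edge if their distance is at most $d$. The strings $Z[p..p+d^2)$ form a proper coloring of this graph. We \emph{select} a maximal independent set by (D). Let $R=c_1d(d^2+\log^*\sigma)$ for a large even constant $c_1$. Then whether $p$ is selected depends only on $Z[p-R/2..p+R/2)$, provided that this range lies in $Z$. For a string $X$ with $|X|\ge2R$, we define a position $\off_d(X)<2R$ as follows.
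\begin{enumerate}
\item[(i)] If position $R$ is not periodic, take the leftmost selected position in $[R-d,R+d]$.
\item[(ii)] If it is periodic and its run is $X[x..y)$ with $y<|X|$, take the position in $[R,R+d)$ that is congruent to $y$ modulo $d$.
\item[(iii)] If it is periodic and its run is a suffix of $X$, take the start of this run.
\end{enumerate}
Apply the definitions to the string $T[a..a+2\lambda)$. The \emph{$d$-anchors} of the job are the selected positions at distance at least $R/2$ from the ends of $W$ and, for every run $T[x..y)$, its first $d$ positions and its positions congruent to $y$ modulo $d$.

\begin{lemma}\label{lem:anchors}
Let $2R\le\alpha$. An interval of length $s\ge d^2$ contains $O(s/d)$ $d$-anchors, and all $d$-anchors can be listed in $O(\lambda/d)$ time. If $X=T[i..j)$ is a fresh occurrence inside $W$ with $|X|\ge2R$, then $i+\off_d(X)$ is a $d$-anchor.
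\end{lemma}
\begin{proof}
Selected positions are more than $d$ apart, starts of runs are more than $d^2/2$ apart, and a position lies in at most two runs. This gives the count. One table lookup per $\alpha$ positions gives bit masks of the selected and the periodic positions. Maximal intervals of periodic positions correspond to runs, so the anchors can be listed from these masks.

The last claim is immediate in cases (i) and (ii), and in case (iii) if the run starts after position $0$ of $X$. Otherwise $X$ has a smallest period $p\le d$. The run of the window that contains $X$ starts after $i-p$, since otherwise $X$ would occur at $i-p$. Hence $i$ is one of its first $d$ positions.
\end{proof}

\paragraph{Scales.}
Let $d_1=4$ and $d_{h+1}=\lceil d_h^{7/6}\rceil$. Let $s_h$ be the value of $2R$ for $d=d_h$. Let $H$ be the last index with $s_H\le\alpha$, and redefine $s_{H+1}=\alpha$. Then
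\[
H=O(\log\log\alpha),\qquad s_1=O(\log^*\sigma),\qquad s_{h+1}/s_h\le(d_{h+1}/d_h)^3=O(\sqrt{d_h}).
\]
Since $\log^*\sigma\le\alpha^{1/8}$, we have $d_H=\Omega(\alpha^{2/7})$, and $s_h=O(\alpha^{1/4})$ whenever $d_h\le\alpha^{1/12}$. Therefore
\begin{equation}\label{eq:scales}
s_h\le d_H\quad\text{for $h=1$ and for all but $O(1)$ other indices $h$.}
\end{equation}

\paragraph{Names.}
We give every substring $X$ a \emph{name} of $O(1)$ words. If $|X|\le2\alpha$, the name is $X$ with its length. Otherwise it contains $|X|$, the first and last $\alpha$ letters of $X$, and the case that applies to $o=\off_{d_H}(X)$. In cases (i) and (ii), it also contains $o$ and the value of $\first$ for the \emph{core} $X[o..o+\alpha\lfloor(|X|-o)/\alpha\rfloor)$. Different strings have different names: in cases (i) and (ii) the core and the two ends cover $X$, and in case (iii) the first $\alpha$ letters and the length determine $X$.

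The core of an $\alpha$-close occurrence is $2\alpha$-close. The job records the end of the run of every periodic position of $W$ for $d=d_H$. By Lemma~\ref{lem:oracle}, it can then compute the name and the value of $\first$ for any $\alpha$-close occurrence in $O(1)$ time.

\paragraph{Stored Strings.}
A global dictionary $\Near$ maps the name of $X$ to $\first(X)$. Every active job stores in it
\begin{itemize}
\item all $1$-close occurrences, and
\item for $1\le h\le H$, all $s_{h+1}$-close occurrences that start at a $d_h$-anchor and whose length is a multiple of $s_h$.
\end{itemize}
The total increase of $\he$ is at most $2\lambda$, so there are $O(\lambda)$ occurrences of the first kind. On scale $h$, an anchor $x$ contributes $O((\he(x+s_{h+1})-\he(x-s_{h+1})+s_{h+1})/s_h)$ occurrences. By Lemma~\ref{lem:anchors}, each unit of increase of $\he$ is counted for $O(s_{h+1}/d_h)$ anchors. Thus scale $h$ takes
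\[
O\left(\frac{\lambda\,s_{h+1}}{d_h\,s_h}\right)=O\bigl(\lambda/\sqrt{d_h}\bigr)
\]
steps. The sum over all scales is $O(\lambda)$, as required.

\paragraph{Queries.}
Suppose that $i=\first(P)$ is old. We identify substrings of $P$ with the corresponding occurrences inside $T[i..i+m)$. If the assumption is false, the procedure below may fail, but it never returns a position where $P$ does not occur.

Let $X_{H+1}$ be the longest prefix of $P$ whose length is a multiple of $\alpha$. We compute $\first(X_{H+1})$ with $D_\alpha$, and we stop if $P$ occurs there. Otherwise $X_{H+1}$ is not fresh. If $k\ge5$, its length exceeds $\lambda/2-\alpha\ge\lambda/4$. Since $P$ is fresh, Lemma~\ref{lem:repeat} shows that the job of $i$ was active.

To \emph{test} a nonempty $\alpha$-trim $X=P[x..y)$, we look up its name in $\Near$. If we find a value $g$, we check in $O(1)$ time whether the removed letters match as well, that is, whether $P$ occurs at $g-x$. If so, then $g-x=i$ because $g\le i+x$, and the query is finished. The test succeeds whenever $X$ is fresh and stored.

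Let $X_0=P$. For $1\le h\le H$, let $X_h$ be the longest substring of $P$ that starts at $\off_{d_h}(P)$ and whose length is a multiple of $s_h$. If $m<s_h$, let $X_h$ be the empty prefix. Each $X_h$ is an $s_h$-trim of $P$. By Lemmas~\ref{lem:close} and~\ref{lem:anchors},
\begin{equation}\label{eq:stored}
\text{a nonempty $X_h$ with $1\le h\le H$ is stored if $X_h$ or $X_{h+1}$ is not fresh.}
\end{equation}
Hence an unsuccessful test tells us whether $X_h$ is fresh. It is fresh if its name is absent, and it is not fresh if its name is present. An empty $X_h$ is not fresh and needs no test.

We run a binary search that maintains $h<h'$ with $X_h$ fresh and $X_{h'}$ not fresh, starting from $h=0$ and $h'=H+1$. After $O(\log H)$ tests, $h'=h+1$. If $h\ge1$, the test of $X_h$ has succeeded, by \eqref{eq:stored}. If $h=0$, we pass from $P$ to $X_1$ by removing one letter at a time, and we test the $O(s_1)$ nonempty strings on the way. The last fresh string among them is $1$-close by Lemma~\ref{lem:close}, so its test succeeds.

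It remains to compute the names of the tested strings. Let $d=d_H$. If a run of $P$ contains $P[3\alpha..4\alpha)$, we find its end once, in $O(m/\alpha)$ time. Any other run with a periodic position below $2\alpha$ ends before $4\alpha$ and is found by table lookup. Thus $\off_d(P[x..y))$ takes $O(1)$ time for every tested string.

For every distinct starting position of a core, we run the search with $D_\alpha$ once and keep its results for all lengths. This takes $O(m/\alpha)$ time and succeeds by \eqref{eq:goal}. By \eqref{eq:scales}, all but $O(1)$ tested strings have $x\le d$. The core of such a string starts either at a selected position in $[R-d,R+2d]$, or at one of two positions determined by the only run with a periodic position in $[R,R+d]$. So there are $O(1)$ distinct starting positions in total.

The search takes $O(m/\alpha+\log H+s_1)$ time. Together with Section~\ref{sec:queries}, this proves Theorem~\ref{thm:upper}.

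\section{Lower Bound: The Hard Distribution}\label{sec:hard}
The notation of the remaining sections is independent of Sections~\ref{sec:overview}--\ref{sec:last}. Let $\alpha$ be the power of two in $[8\log_\sigma n,16\log_\sigma n)$. We may assume that $\alpha$ is large and that $t\le\log\alpha$. Terms $o(1)$ tend to zero as $\alpha$, and with it $n$, grows. We omit the rounding of large quantities.

We cut off each of the last $n/2$ updates after $c$ probes, and we let every query make exactly $t$ probes on every memory. The error probability is still at most $0.01$. Once the random bits of the structure are fixed, a query is a decision tree over the memory.

\paragraph{Blocks and Windows.}
A \emph{block} is a string $x$ of $L=3\alpha$ letters. Let $\cI$ be the set of the $\alpha^2$ \emph{windows} $I=[i,j)$ with $0\le i<\alpha$ and $\alpha<j-i\le2\alpha$. Our patterns are the substrings $x[I]$.

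Let $\Delta_k$ be the smallest power of two that is at least $8c$, and let $\Delta_p=\Delta_{p+1}^3$. We choose $k$ as large as possible subject to $\Delta_0\le\alpha$, so $k=\Theta(\log\log\alpha)$. Let $F_p(I)$ be the largest multiple of $\Delta_p$ that is smaller than $|I|$. It determines $F_0(I)\le\cdots\le F_p(I)$. We also set
\[
\eps=\alpha^{-2},\qquad J=\alpha^3,\qquad K=\alpha^7,\qquad G=\alpha^9 .
\]

\paragraph{Tracks.}
Define numbers $b(p,i)$ for $1\le p\le k$ and $-L\le i\le L$ as follows. In the lexicographic order of the pairs $(p,i)$, each number is $G^{J+1}$ times the next one, and the last is $b_{\min}=\lceil\alpha^6\log\log n\rceil$. The largest is at most $2^{\alpha^5}b_{\min}=(\log n)^{o(1)}$.

The letter at position $i$ of a block consists of \emph{tracks} $0,\ldots,k$. Track $p\ge1$ has $b(p,i)$ bits. Track $0$ has $\lceil2\log n/\alpha\rceil$ bits, which is more than the sum of all numbers $b(p,i)$. So a letter has at most $\log\sigma$ bits.

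\paragraph{Phases.}
Let $\nu_0$ be the uniform distribution on blocks. \emph{Phase} $p\ge1$ has a parameter $F_p$ and turns $\nu_{p-1}$ into $\nu_p$. During this phase we call tracks $0,\ldots,p-1$ the \emph{base} and the other tracks the \emph{noise}.

The phase consists of \emph{steps} $j=1,\ldots,L$. Let $Y_j(x)$ be the base of the first $j$ letters of $x$. Step $j$ has a parameter
\[
E_j\in\{G^u\,b(p,j-F_p):1\le u\le J\}.
\]
It draws $m_j=n/2^{E_j}$ independent \emph{samples} of $Y_j$ from the current distribution. The new distribution picks one of these samples uniformly and completes it to a block according to the current distribution conditioned on $Y_j$.

A step changes only the distribution of $Y_j$. In particular, tracks $p,\ldots,k$ remain uniform and independent of the base. Along the steps of successive phases, each parameter $E$ is at least $G$ times the next one. Moreover,
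\begin{equation}\label{eq:slots}
b(p,i)\ge GE_j\ \text{ if }j-i>F_p,\qquad b(p,i)\le E_j/G\ \text{ if }j-i\le F_p .
\end{equation}

A \emph{type} consists of a number $p$, a value $F_p$, and the parameters of all steps of phases $1,\ldots,p$. We draw the samples for all types in advance. Types whose parameters agree up to some step use the same samples up to that step. The \emph{queries} of a block $x$ of a given type are the patterns $x[I]$ for the $\alpha\Delta_p$ windows with $F_p(I)=F_p$.

To draw a \emph{random block}, choose $p\in\{0,\ldots,k-1\}$ uniformly, let $F_p=F_p(I)$ for a uniform $I\in\cI$, choose the parameters of all steps uniformly, and draw $x$ from the resulting $\nu_p$. The window of a uniformly chosen query of this block is uniform in $\cI$ and independent of $p$.

\begin{lemma}\label{lem:absent}
Fix a type and one of its query windows $I$. Let $T$ be a text of length $n$ and let $x$ be drawn from $\nu_p$, independently of $T$ given the samples. Then $x[I]$ occurs in $T$ with probability at most $\eps$.
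\end{lemma}
\begin{proof}
Let $I=[i,j)$. Let $z_p$ be the probability, over the samples and two independent blocks from $\nu_p$, that the blocks agree on tracks $0,\ldots,p$ of $I$. The text has at most $n$ substrings of length $|I|$. By the Cauchy--Schwarz inequality, it suffices to prove $z_p\le\eps^2/n$. We use induction on $p$. Since $|I|>\alpha$, we have $z_0\le n^{-2}$.

For $p\ge1$, a block is generated from a sample of step $L$, which was generated from a sample of step $L-1$, and so on. Let $j^*$ be the last step at which the two blocks use the same sample, or $0$ if there is none. Then $\Pr[j^*=j']\le1/m_{j'}$ for $j'\ge1$. Given $j^*$, the two bases have a common prefix of length $j^*$ and are continued independently according to $\nu_{p-1}$.

The case $j^*\ge j$ has probability at most $2/m_j$. The case $1\le j^*<j$ has probability at most $2/m_1$. In this case track $p-1$ of position $j-1$, which has at least $GE_1$ bits, is uniform and independent in the two blocks. If $j^*=0$, the bases agree on $I$ with probability $z_{p-1}$. So the bases agree on $I$ with probability at most
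\[
2/m_j+2^{1-GE_1}/m_1+z_{p-1}\le4/m_j .
\]
Track $p$ of position $i$ is independent of the base. By \eqref{eq:slots}, $z_p\le4\cdot2^{E_j-GE_j}/n\le\eps^2/n$.
\end{proof}

\paragraph{The Text.}
Let $\gamma=\log^3n$. The text ends with \emph{epochs} $e=1,\ldots,\alpha^4$, in this order. Epoch $e$ consists of $N_e=n/\gamma^{2e}$ random blocks, all independent given the samples. The epochs have fewer than $n/2$ letters in total, and they are preceded by zeros. Let $M$ be the memory after the whole text has been processed.

\paragraph{Popular and Shared Cells.}
Fix $M$, a window $I$, and a step with parameter $E$. A cell is \emph{popular} after this step if the query $x[I]$ probes it with probability at least $2^{E/3}/n$ under the new distribution. There are at most $tn2^{-E/3}$ such cells. Let $U^*$ be the set of cells that are popular for some window and some step of some type. There are at most $2^{\alpha^2}$ such choices, so $|U^*|\le n2^{-b_{\min}}$.

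Let $x[i..j)$ be a query of a block whose type has $p$ phases, and let $s=\Delta_{p+1}$. A cell probed by this query is \emph{shared} if it is also probed by $x[i'..j')$ for some $[i',j')\in\cI$ with $j'\le j-s$ or $i'\ge i+s$. If two queries of $x$ probe the same cell and it is shared for neither, then their starts differ by less than $s$, and so do their ends. Thus a cell is an unshared probe of at most $s^2$ queries of $x$. These form a fraction of at most
\begin{equation}\label{eq:fraction}
\frac{\Delta_{p+1}^2}{\alpha\Delta_p}\le\frac1{8c\alpha}
\end{equation}
of the queries of $x$.

\section{Lower Bound: Fast Updates Force Shared Cells}\label{sec:share}
A \emph{test block} is one more random block, independent of the text given the samples.

\begin{lemma}\label{lem:share}
With probability at least $1/2$ over all random choices, a uniformly chosen query of a test block probes a shared cell outside $U^*$ when it is run on $M$.
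\end{lemma}
\begin{proof}
Suppose not. We say that a block $x$ \emph{touches} a cell if some $x[I]$ with $I\in\cI$ probes it. A block touches at most $t\alpha^2$ cells. Let $\pi(a)$ be the probability that a test block touches the cell $a$ on $M$.

Choose an epoch $e$ uniformly. Let $W_e$ be the set of cells last written in this epoch, so $|W_e|\le3c\alpha N_e$. Call $e$ \emph{quiet} if, with probability at least $0.99$, a test block touches on $M$ no cell of $W_e$ and no cell with $1/(\gamma N_e)<\pi(a)\le\gamma/N_e$. The sets $W_e$ are disjoint, and so are these intervals. By Markov's inequality, $e$ is quiet with probability at least $1-200t/\alpha^2=1-o(1)$.

Let $M^-$ be obtained from $M$ by restoring the cells of $W_e$ to their contents before epoch $e$. Let $U=U^*\cup\{a:\pi(a)>\gamma/N_e\}$, so $|U|\le2t\alpha^2N_e/\gamma$. The \emph{advice} consists of $U$, $U\cap W_e$, and the addresses and final contents of the cells written after epoch $e$. It has $o(N_e)$ bits. Condition on the random bits of the structure, the samples, $e$, and the earlier epochs. Then the advice determines $M^-$, and the blocks of epoch $e$ are independent random blocks.

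Call a query \emph{exposed} if, with all queries run on $M^-$, it answers ``no'', probes no cell of $U\cap W_e$, and probes no shared cell outside $U$. This notion depends only on the advice and on the block with its type. A test block touches $W_e$ on $M$ with probability $o(1)$. Otherwise all its windows behave identically on $M$ and $M^-$. By our assumption and Lemma~\ref{lem:absent}, a random query of a test block is exposed with probability at least $0.5-0.01-o(1)\ge0.48$.

For a block, consider the fraction of its queries that are exposed. By Hoeffding's inequality and a union bound over the $2^{o(N_e)}$ advice strings, with probability $1-o(1)$ the average of this fraction over epoch $e$ is within $0.01$ of its mean for a test block. Hence a random query of a random block of epoch $e$ is exposed with probability at least $0.46$.

Call an advice string \emph{spread} if every set of at most $t\alpha^2N_e$ cells outside $U$ is touched on $M^-$ by a test block with probability at most $0.02$. If $e$ is quiet, the actual advice is spread, because this probability is at most $0.01+t\alpha^2/\gamma$. Call a block of epoch $e$ \emph{late} if it touches on $M^-$ a cell outside $U$ that an earlier block of the epoch also touches. For a fixed spread advice string, each block is late with probability at most $0.02$ given the earlier blocks. So more than $0.03N_e$ blocks are late with probability $2^{-\Omega(N_e)}$, and we can again take a union bound.

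Call a query of a block of epoch $e$ \emph{costly} if it is exposed, its block is not late, and it is answered correctly on $M$. A random query of a random block of the epoch is costly with probability at least $0.46-0.03-0.01-o(1)\ge0.4$.

A costly query answers ``yes'' on $M$ and ``no'' on $M^-$, so on $M^-$ it probes a cell of $W_e$. This cell is outside $U$ and is not shared. At most one block that is not late touches it. By \eqref{eq:fraction}, a random query of a random block of the epoch is therefore costly with probability at most $|W_e|/(8c\alpha N_e)\le3/8$. This is a contradiction.
\end{proof}

\section{Lower Bound: Shared Cells Require Many Probes}\label{sec:potential}
Fix the random bits of the structure and a window $I$. For a given memory, let $a_1(x),\ldots,a_t(x)$ be the cells probed by $x[I]$. We write $[\cdot]$ for the indicator of an event.

\paragraph{The Potential.}
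Let $K'\in\{0,K\}$, and let $C(x)$ be a function of the block. A distribution on blocks gives a distribution on \emph{tuples} $(x_0,\ldots,x_{K'})$: draw the value of $C$, and then draw the blocks independently given this value. For a set $U$ of cells, two members of a tuple \emph{collide} if their queries probe a common cell outside $U$. Let $\eta=2^{-t}/(t+1)$ and
\[
\pub_U(x)=\sum_{r=1}^t2^{-r}[a_r(x)\in U],\qquad
\score_U=\pub_U(x_0)+\eta\,[x_0\text{ collides with another member}].
\]
The score lies in $[0,1]$. It does not decrease when $U$ grows, because $\eta\le2^{-t}$.

The weight $2^{-r}$ of a probe exceeds the total weight of all later probes. The next lemma uses this as follows: the first probe that can detect the effect of a step becomes popular, which pays for any change in the later probes.

\begin{lemma}\label{lem:step}
Consider a step with parameter $E$ that samples the prefix $Y$ and turns $\nu$ into $\nu'$. Fix $K'$ and a function $C$ that determines $Y$. With probability at least $1-e^{-\sqrt n}$ over the samples of this step, the following holds for all memories and all sets $U$ with $|U|\le n2^{-2E}$. Let
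\[
h_r(x)=\Pr_{x'\sim\nu}[a_r(x')=a_r(x)\mid Y(x')=Y(x)],\qquad
g=\Pr_{x\sim\nu}\bigl[\exists r:\ 2^{-GE/4}\le h_r(x)<2^{-E/4}\bigr],
\]
and let $U'$ be the union of $U$ and the cells that are popular after the step. Then
\[
\Ex_{\nu'}\,\score_{U'}\ \ge\ \Ex_\nu\,\score_U-g-O(\eps).
\]
\end{lemma}
\begin{proof}
Fix the memory and $U$. We construct an estimate of the score whose description is much shorter than the number $m=n/2^E$ of samples. Note that $2^E$ exceeds every fixed power of $\alpha\log n$.

\medskip\noindent\textbf{Weights.}
Let $q=2^{-2E}$ and $\theta=2^{-4E}$. We execute the queries of a tuple one after another, in $Q=t(K'+1)$ rounds $\rho=(\kappa,r)$, where round $(\kappa,r)$ is probe $r$ of query $\kappa$. For every round, draw a set $A_\rho$ that contains each cell independently with probability $q$.

Fix a value of $Y$, and write $\langle f\rangle$ for the mean of $f$ over tuples given this value. It is the same under $\nu$ and $\nu'$. Every tuple has a weight $\omega$, initially $1$. In round $(\kappa,r)$, the \emph{load} of a cell $a$ is
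$\langle\omega\cdot[\text{query $\kappa$ has not stopped and }a_r(x_\kappa)=a]\rangle$.
A tuple with $a_r(x_\kappa)=a$ is treated as follows.
\begin{itemize}
\item If query $\kappa$ has stopped or $a\in U$, nothing happens.
\item Otherwise, if the load of $a$ is at least $\theta$, query $\kappa$ \emph{stops at} $(r,a)$.
\item Otherwise $\omega$ is multiplied by $[a\in A_\rho]/q$.
\end{itemize}
Let $f$ be a function from tuples to $[0,1]$ that does not depend on the sets $A_\rho$. A round changes $\langle\omega f\rangle$ by $\sum_a([a\in A_\rho]/q-1)v_a$. The numbers $v_a$ are determined by earlier rounds, and they satisfy $0\le v_a<\theta$ and $\sum_av_a\le\langle\omega f\rangle$. Hence $\langle\omega f\rangle$ is a martingale, and the final weights satisfy
\begin{equation}\label{eq:variance}
\Ex_A\langle\omega f\rangle=\langle f\rangle,\qquad
\Ex_A\bigl(\langle\omega f\rangle-\langle f\rangle\bigr)^2\le Q\,(\theta/q)\,\langle f\rangle=Q\,2^{-2E}\langle f\rangle .
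\end{equation}

\medskip\noindent\textbf{The estimate.}
A stop of query $0$ at $(r,a)$ is \emph{firm} if $\langle\omega\cdot[\text{query $0$ stops at }(r,a)]\rangle\ge2^{-E/2}$ for the final weights. We define $\est$ on tuples as follows.
\begin{itemize}
\item If query $0$ stops firmly at $(r,a)$, then $\est=\sum_{r'<r}2^{-r'}[a_{r'}(x_0)\in U]+2^{-r}$.
\item If it stops, but not firmly, then $\est=0$.
\item If it does not stop, then $\est=\pub_U(x_0)+\eta\,[x_0\text{ collides with a member that does not stop}]$.
\end{itemize}
Let $V(Y)=\min\{2,\langle\omega\cdot\est\rangle\}$.

As long as a tuple has positive weight, the process uses only the contents of cells in $U$ and in the sets $A_\rho$. So these sets and the contents of their cells determine the whole function $V$. With probability at least $1-\eps$ over the sets $A_\rho$, this description has $O(nQq\log n/\eps)=o(\eps^2m)$ bits. By Hoeffding's inequality and a union bound, with probability at least $1-e^{-\sqrt n}$ over the samples, every description of this length satisfies $\Ex_{\nu'}V\ge\Ex_\nu V-\eps$. This event does not depend on the memory or on $U$. It remains to prove
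\begin{equation}\label{eq:two}
\Ex_A\Ex_{\nu'}V\le\Ex_{\nu'}\,\score_{U'}+\eps
\qquad\text{and}\qquad
\Ex_A\Ex_\nu V\ge\Ex_\nu\,\score_U-g-\eps .
\end{equation}

\medskip\noindent\textbf{First inequality.}
Fix a sampled value of $Y$. We have $\est\le\score_{U'}$ unless query $0$ stops firmly at some $(r,a)$ with $a\notin U'$. For any pair $(r,a)$, let $u=\langle[a_r(x_0)=a]\rangle$ and $\hat u=\langle\omega[a_r(x_0)=a]\rangle$. The value of $Y$ has probability at least $1/m$ under $\nu'$, so $a\notin U'$ implies $u<2^{-2E/3}$. A firm stop implies $\hat u\ge2^{-E/2}$. If both hold, then $\hat u\le4\cdot2^{E/2}(\hat u-u)^2$. Summing \eqref{eq:variance} over all pairs, the expected weight of these stops is at most $4tQ2^{-3E/2}\le\eps$. Also $\Ex_A\langle\omega\cdot\score_{U'}\rangle=\langle\score_{U'}\rangle$, which proves the first inequality.

\medskip\noindent\textbf{Second inequality.}
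Fix any value of $Y$. Probe $r$ of $x$ is \emph{hot} if $a_r(x)\notin U$ and $h_r(x)\ge2^{-GE/4}$. A block is hot if it has a hot probe. Weights never exceed $q^{-Q}$, and $\theta q^Q\ge2^{-GE/4}$. So a query can stop only at a hot probe. Define
\[
f=\pub_U(x_0)+2^{-t}[x_0\text{ is hot}]+\eta\,[x_0\text{ is not hot and collides with a member that is not hot}].
\]
This function takes values in $[0,1]$ and does not depend on the sets $A_\rho$.

We claim that $\langle f\rangle\ge\langle\score_U\rangle$. Consider the members of a tuple that are not hot and that collide, but only with hot members. Each of them probes a cell outside $U$ that a hot member probes, and no two of them probe the same such cell. So their number is at most $t$ times the number of hot members. By symmetry, $x_0$ is one of them with probability at most $t\Pr[x_0\text{ is hot}]$. Hence $\langle\score_U-f\rangle\le(\eta(t+1)-2^{-t})\Pr[x_0\text{ is hot}]=0$, as claimed.

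At most $t2^{E/4}$ pairs $(r,a)$ have $a\notin U$ and $\langle[a_r(x_0)=a]\rangle\ge2^{-E/4}$. Call a tuple \emph{exceptional} if $x_0$ satisfies the event defining $g$, or if query $0$ reaches one of these pairs without having stopped and does not stop firmly there. For one pair, the tuples that do not stop have weight less than $\theta$ before that round, and their expected weight is preserved afterwards. The tuples that stop, but not firmly, have final weight less than $2^{-E/2}$. So the expected weight of the exceptional tuples, averaged over $Y$, is at most $g+t2^{E/4}(\theta+2^{-E/2})\le g+\eps/2$.

Every other tuple satisfies $\est\ge f$. This is clear if $x_0$ is not hot, since members that are not hot do not stop. If $x_0$ is hot, query $0$ stops firmly at its first hot probe $r$, and $2^{-r}=2^{-t}+\sum_{r<r'\le t}2^{-r'}$. Consequently
\[
V(Y)\ge\langle f\rangle-\bigl|\langle\omega f\rangle-\langle f\rangle\bigr|-\langle\omega\cdot[\text{exceptional}]\rangle .
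\]
By \eqref{eq:variance}, the middle term has expectation at most $\eps/2$. This proves \eqref{eq:two}.
\end{proof}

\paragraph{Putting the Pieces Together.}
We apply Lemma~\ref{lem:step} to every step of every type, every window, and the three choices of $(K',C)$ used below. With probability $1-o(1)$, all its conclusions hold. Fix such samples, the final memory $M$, and a window $I=[i,j)$.

Consider phases $1,\ldots,k$ with $F_p=F_p(I)$ and uniformly random step parameters. Start with $U=\emptyset$, and add the popular cells after each step. Since the parameters decrease by a factor of at least $G$, we have $|U|\le n2^{-2E}$ before a step with parameter $E$. The functions $h_r$ of a step do not depend on its own parameter $E$, and the intervals $[2^{-GE/4},2^{-E/4})$ for its $J$ possible values are disjoint. So the average of $g$ over these values is at most $t/J\le\eps$. Thus every step decreases the expected score by at most $O(\eps)$.

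Let $U_p\subseteq U^*$ be the set $U$ after phase $p$. Let $\Phi_p$ be the expectation of $\pub_{U_p}(x)$, and let $\psi_p$ be the probability that $x[I]$ probes a shared cell outside $U_p$. Both are taken over the step parameters and $x\sim\nu_p$.

\begin{lemma}\label{lem:phase}
For $0\le p<k$, we have $\Phi_{p+1}\ge\Phi_p+\eta\psi_p/2-O(L\eps)$.
\end{lemma}
\begin{proof}
We fix the parameters of the first $p$ phases and average over them at the end. Base and noise refer to phase $p+1$, and $s=\Delta_{p+1}$. One of the two kinds of sharing, with $j'\le j-s$ or with $i'\ge i+s$, accounts for at least half of the probability $\psi_p$. Let $(i_1,j_1)=(i,j-s)$ for the first kind and $(i_1,j_1)=(i+s,j)$ for the second. Let $C(x)$ consist of the base at positions below $j_1$ and the noise at positions $i_1$ and above. Let $\Lambda(x)$ be the set of at most $t\alpha^2$ cells probed by the windows $[i',j')$ of the chosen kind.

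Under $\nu_p$, the pattern $x[I]$ and the set $\Lambda(x)$ are independent given $C$. For the first kind, $\Lambda(x)$ is determined by $C$ and the noise before position $i$, which is independent of $(C,x[I])$. For the second kind, $x[I]$ is determined by $C$ and the noise in $[i,i+s)$, which is independent of $(C,\Lambda(x))$.

Call a cell \emph{likely} if, given $C$, the query $x[I]$ probes it with probability at least $\eps/(t\alpha^2)$. By the independence, $x[I]$ probes a cell of $\Lambda(x)$ that is not likely with probability at most $\eps$. A given likely cell is missed by $K$ independent queries with probability at most $e^{-K\eps/(t\alpha^2)}\le\eps$. Hence, for $K'=K$, the member $x_0$ collides with probability at least $\psi_p/2-2\eps$. The expected score at the start of the phase is at least $\Phi_p+\eta\psi_p/2-2\eps$.

The function $C$ determines $Y_1,\ldots,Y_{j_1}$, so we can apply Lemma~\ref{lem:step} with this $C$ and $K'=K$ to steps $1,\ldots,j_1$. Let $E$ be the parameter of step $j_1$. We have $j_1-i_1=|I|-s\le F_{p+1}(I)$. By \eqref{eq:slots}, the noise contained in $C$ has at most $2b(p+1,i_1)\le2E/G$ bits. So after this step, every possible value of $C$ has probability at least $2^{E-2E/G}/n$. Given $C$, a cell that is not popular is then probed with probability at most $2^{-E/2}$. It follows that $x_0$ now collides with probability at most $Kt2^{-E/2}\le\eps$.

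We may therefore drop the collision term from the score at a loss of at most $\eps$. Applying Lemma~\ref{lem:step} with $K'=0$ and $C=Y$ to the remaining steps completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\Phi_0=0$, $\Phi_k\le1$, and $kL\eps=o(1)$, Lemma~\ref{lem:phase} gives $\sum_{p<k}\psi_p\le3/\eta$. This holds with probability $1-o(1)$ over the samples, for every memory and every window. By Lemma~\ref{lem:share} and $U_p\subseteq U^*$, the expectation of $\frac1k\sum_{p<k}\psi_p$ over all random choices is at least $1/2$. Hence $k=O(1/\eta)=O(t2^t)$, and
\[
t=\Omega(\log k)=\Omega(\log\log\log\alpha)=\Omega(\log\log\log\log_\sigma n).\qedhere
\]
\end{proof}

\end{document}
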